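\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cfD}{\mathrm{cfD}}
\newcommand{\To}{\Rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\ophi}{\overline{\varphi}}
\newcommand{\oz}{\overline{z}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\N}{\mathrel{N}}

\title{Cut elimination for $\mathrm{LE}$-logics\\ by a single induction on derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
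Greco, Jipsen, Liang, Palmigiano and Tzimoulis proved algebraically that the display calculus of any basic normal LE-logic, extended with any set of analytic structural rules, admits cut elimination. The theorem also follows from Belnap's metatheorem. We give a self-contained proof which consists of one recursive definition and one inspection of the rules. Each sequent is given a set of \emph{variants}, the sequent itself among them, and every rule, including Cut, preserves the property that all variants have cut-free derivations. The proof needs no algebra, closure operator or truth lemma, and it neither traces formulas through derivations nor reduces cuts to smaller cuts. The same construction recovers their criterion for the finite model property.

\medskip
\noindent{\footnotesize\textbf{Keywords:} cut elimination; display calculi; analytic structural rules; normal lattice expansions; reducibility; finite model property.}
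\end{abstract}

\section{Introduction}

Display calculi \cite{Belnap} are sequent calculi designed so that cut elimination survives the addition of structural rules. They provide a uniform proof theory for \emph{normal LE-logics}, the logics of lattices with normal operators of arbitrary arity and order-type. This class includes modal logics, the full Lambek and Lambek--Grishin calculi, and orthologic. Every LE-signature has a basic calculus $\mathrm{D.LE}$, and a large class of axioms can be converted into \emph{analytic} structural rules \cite{GMPTZ,CGPT}. The main theorem of \cite[Section 5]{GJLPT} states that Cut can be eliminated from every extension of $\mathrm{D.LE}$ with such rules. Two methods of proof are available for it.

The first is syntactic and is due to Belnap \cite{Belnap,Wansing}. Cuts are removed one at a time, each by induction on the cut formula. Within this induction, the ancestors of the cut formula are traced through the derivation of one premise and replaced with a structure. The same is then done for the other premise, and the resulting principal cuts are reduced to cuts on subformulas. The conditions for this procedure are checked for LE-logics in \cite[Appendix A]{GJLPT}. It remains the standard method for display calculi (cf.\ \cite{CGPT,DGP}).

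The second is semantic. It goes back to Maehara \cite{Maehara} and Okada \cite{Okada}, was developed for substructural logics in \cite{BJO,Terui,CGT,GJ}, and is the method of \cite{GJLPT}. Cut-free derivability is regarded as a polarity, and its Galois-stable sets are made into a complete residuated algebra. One shows that the value of a structural term in this algebra is the closure of its pointwise value, and deduces that the analytic rules are valid. A soundness theorem then takes derivations into the algebra, and a truth lemma, proved by a further induction, leads back to cut-free derivability.

In this paper we give a proof which dispenses with the apparatus of both methods. For each formula $\varphi$ we define sets $L(\varphi)$ and $R(\varphi)$ of structures which may replace $\varphi$ in precedent and in succedent position. By induction on derivations, we show that \emph{all} such replacements in a derivable sequent yield cut-free derivable sequents. Three features account for the simplification.
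\begin{enumerate}
\item The induction hypothesis concerns all formula occurrences at once, and Cut preserves it. Hence no occurrence is traced, no new cut is created, and no measure on cuts is needed.
\item The sets $L(\varphi)$ and $R(\varphi)$ need not be Galois-stable. For Cut, it suffices that one of them contains the polar of the other. Hence structural connectives act pointwise, and there is no algebra to construct.
\item The formula $\varphi$ belongs to both sets by definition, so there is no truth lemma. The only cost is that a replacement may leave a principal formula unchanged, in which case one applies the same rule again.
\end{enumerate}

The argument is closest to the semantic proofs cited above. From them we take the use of polars with respect to cut-free derivability, and the way in which linearity of the conclusion of a structural rule is exploited. Strengthening an induction hypothesis to all suitable substitution instances is Tait's reducibility method \cite{Tait}, whose formulation by orthogonality is due to Girard \cite{Girard}. Defining one side of a connective directly and the other by orthogonality is familiar from classical realizability \cite{Krivine,Munch,DRS}. Item 3 is analogous to the inclusion of variables or axioms in the symmetric candidates of \cite{BB,UB}. Our contribution is Definition \ref{def:variants}, which combines these ideas so that the whole theorem reduces to Proposition \ref{prop:main}.

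Section \ref{sec:prelim} presents the calculi. Sections \ref{sec:variants} and \ref{sec:cut} contain the entire proof of cut elimination, which relies on no earlier result. Section \ref{sec:fmp} is an application to the finite model property, and Section \ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation for the calculi of \cite[Section 2.3]{GJLPT}.

\subsection{Formulas and structures}

An \emph{LE-signature} consists of disjoint sets $\F$ and $\G$ of connectives. Each connective $h$ has an arity $n_h\geq 0$ and an \emph{order-type} $\eps_h\in\{1,\partial\}^{n_h}$. Formulas are given by
\[
\varphi ::= p\mid \varphi\vee\varphi\mid\varphi\wedge\varphi\mid f(\ophi)\mid g(\ophi)\qquad(f\in\F,\ g\in\G).
\]
If the constants $\top$ and $\bot$ are present, we count them as nullary members of $\F$ and $\G$ respectively. Their introduction rules in \cite{GJLPT} are exactly the nullary cases of the rules for $f$ and $g$ below.

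The sets $\F^*\supseteq\F$ and $\G^*\supseteq\G$ also contain a \emph{residual} $f^\sharp_i$ or $g^\flat_i$ for each coordinate $i$ of each $f\in\F$ and $g\in\G$. If that coordinate has type $1$, then $f^\sharp_i\in\G^*$ (resp.\ $g^\flat_i\in\F^*$), and the types of the other coordinates are reversed. If it has type $\partial$, then $f^\sharp_i\in\F^*$ (resp.\ $g^\flat_i\in\G^*$), and the order-type is unchanged. A residual may be identified with a connective already in $\F\cup\G$.

There are two sorts of structures, the \emph{precedent} structures $W$ and the \emph{succedent} structures $W^\partial$. Every formula belongs to both. Moreover, $\hat f(\oz)\in W$ for $f\in\F^*$ and $\check g(\oz)\in W^\partial$ for $g\in\G^*$, where $z_i$ has the same sort as the whole structure if coordinate $i$ has type $1$, and the opposite sort otherwise. We use $x$ for members of $W$, $y$ for members of $W^\partial$, and $u,w,z$ for either sort. A \emph{sequent} $x\To y$ is a pair in $W\times W^\partial$. Each occurrence of a formula as a substructure of a sequent has a definite sort, determined by its position.

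We write $z\To^1w$ for $z\To w$ and $z\To^\partial w$ for $w\To z$, and likewise for other binary relations. The tuple $(\oz)[w]_i$ is $\oz$ with its $i$th entry replaced by $w$.

\subsection{Display calculi and analytic structural rules}

The calculus $\mathrm{D.LE}$ has the following rules, where $f\in\F$ and $g\in\G$.

\paragraph{Identity and cut.}
\[
\dfrac{}{p\To p}\ \mathrm{Id}\qquad\qquad
\dfrac{x\To\varphi\qquad\varphi\To y}{x\To y}\ \mathrm{Cut}
\]

\paragraph{Introduction rules.} The formula introduced in the conclusion is called \emph{principal}.
\[
\begin{array}{c@{\qquad\qquad}c}
\dfrac{\varphi_1\To y\qquad\varphi_2\To y}{\varphi_1\vee\varphi_2\To y}\ {\vee_L}
&\dfrac{x\To\varphi_i}{x\To\varphi_1\vee\varphi_2}\ {\vee_R}\\[4ex]
\dfrac{\hat f(\ophi)\To y}{f(\ophi)\To y}\ f_L
&\dfrac{(z_i\To^{\eps_{f,i}}\varphi_i\mid 1\leq i\leq n_f)}{\hat f(\oz)\To f(\ophi)}\ f_R\\[4ex]
\dfrac{x\To\varphi_1\qquad x\To\varphi_2}{x\To\varphi_1\wedge\varphi_2}\ {\wedge_R}
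&\dfrac{\varphi_i\To y}{\varphi_1\wedge\varphi_2\To y}\ {\wedge_L}\\[4ex]
\dfrac{x\To\check g(\ophi)}{x\To g(\ophi)}\ g_R
&\dfrac{(\varphi_i\To^{\eps_{g,i}}z_i\mid 1\leq i\leq n_g)}{g(\ophi)\To\check g(\oz)}\ g_L
\end{array}
\]

\paragraph{Display postulates.} These apply in both directions. A tilde stands for the accent, hat or check, appropriate to the residual.
\[
\dfrac{\hat f(\oz)\To y}{z_i\To^{\eps_{f,i}}\tilde f^\sharp_i(\oz)[y]_i}
\qquad\qquad
\dfrac{x\To\check g(\oz)}{\tilde g^\flat_i(\oz)[x]_i\To^{\eps_{g,i}}z_i}
\]

\paragraph{Structural rules for the constants.}
\[
\dfrac{\hat\top\To y}{x\To y}\ \top_W\qquad\qquad
\dfrac{x\To\check\bot}{x\To y}\ \bot_W
\]

\medskip
A \emph{structural rule} is a rule scheme built only from structural connectives and meta-variables, each meta-variable having a fixed sort. Its instances are obtained by substituting arbitrary structures of the appropriate sorts. It is \emph{analytic} if
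\begin{enumerate}
\item[(A1)] no meta-variable occurs more than once in the conclusion, and
\item[(A2)] every meta-variable of a premise occurs in the conclusion.
\end{enumerate}
Note that the display postulates, $\top_W$ and $\bot_W$ are analytic structural rules.

From now on, $\D$ is $\mathrm{D.LE}$ extended with an arbitrary, possibly empty, set of analytic structural rules, and $\cfD$ is $\D$ without Cut. A set of sequents is \emph{closed} under a rule if it contains the conclusion of every instance whose premises it contains.

\section{Variants of structures}\label{sec:variants}

In this section we define the replacements on which the proof is based. Fix a set of sequents $N\subseteq W\times W^\partial$; for cut elimination, it will be the set of cut-free derivable sequents. The \emph{polars} of $X\subseteq W$ and $Y\subseteq W^\partial$ are
\[
X^\up=\{y\mid x\N y\text{ for all }x\in X\},\qquad
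Y^\dn=\{x\mid x\N y\text{ for all }y\in Y\}.
\]

\begin{definition}\label{def:variants}
A \emph{variant} of a structure of a given sort is obtained by keeping its structural connectives and replacing each formula $\varphi$ at a leaf with a member of $L(\varphi)$ if the leaf has precedent sort, and of $R(\varphi)$ if it has succedent sort. Different occurrences are replaced independently. We write $L(x)\subseteq W$ and $R(y)\subseteq W^\partial$ for the sets of variants of $x\in W$ and $y\in W^\partial$. For formulas, these sets are defined recursively:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
\varphi & L(\varphi) & R(\varphi)\\ \hline
p & \{\varphi\} & \{\varphi\}\cup L(\varphi)^\up\\
\varphi_1\vee\varphi_2 & \{\varphi\}\cup L(\varphi_1)\cup L(\varphi_2) & \{\varphi\}\cup L(\varphi)^\up\\
f(\ophi) & \{\varphi\}\cup L(\hat f(\ophi)) & \{\varphi\}\cup L(\varphi)^\up\\ \hline
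\varphi_1\wedge\varphi_2 & \{\varphi\}\cup R(\varphi)^\dn & \{\varphi\}\cup R(\varphi_1)\cup R(\varphi_2)\\
g(\ophi) & \{\varphi\}\cup R(\varphi)^\dn & \{\varphi\}\cup R(\check g(\ophi))
\end{array}
\]
The variants of a sequent $x\To y$ are the sequents $x'\To y'$ with $x'\in L(x)$ and $y'\in R(y)$. We let $N^\circ$ be the set of sequents all of whose variants belong to $N$.
\end{definition}

The recursion is well founded: in each row, one entry depends only on the sets attached to immediate subformulas, and the other entry depends only on that one. Every formula is a variant of itself, and hence so is every structure and every sequent. In particular,
\begin{equation}\label{eq:sub}
N^\circ\subseteq N.
\end{equation}

\begin{example}
Let $\Diamond\in\F$ be unary of order-type $1$, and let $\varphi=\Diamond(p\vee q)$. Then
\[
L(\varphi)=\{\Diamond(p\vee q),\ \hat\Diamond(p\vee q),\ \hat\Diamond p,\ \hat\Diamond q\},
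\]
and $R(\varphi)$ consists of $\varphi$ and all $y$ such that $x\N y$ for each of these four structures $x$.
\end{example}

\begin{lemma}\label{lem:key}
For every formula $\varphi$, if $x\in R(\varphi)^\dn$ and $y\in L(\varphi)^\up$, then $x\N y$.
\end{lemma}
\begin{proof}
In the first three rows of the table we have $y\in R(\varphi)$, so the assumption on $x$ gives $x\N y$. In the last two rows we have $x\in L(\varphi)$, so the assumption on $y$ gives $x\N y$.
\end{proof}

\section{Cut elimination}\label{sec:cut}

We now show that passing from $N$ to $N^\circ$ keeps the rules of $\cfD$ and gains Cut.

\begin{prop}\label{prop:main}
If $N$ is closed under the rules of $\cfD$, then $N^\circ$ is closed under the rules of $\D$.
\end{prop}
\begin{proof}
Consider an instance of a rule with premises in $N^\circ$ and conclusion $x\To y$. Let $x'\in L(x)$ and $y'\in R(y)$. We must show that $x'\N y'$.

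\smallskip\noindent
1. \emph{Identity.} Here $x'=p$, and either $y'=p$ or $y'\in\{p\}^\up$. In both cases $x'\N y'$.

\smallskip\noindent
2. \emph{Cut.} The premises $x\To\varphi$ and $\varphi\To y$ give $x'\in R(\varphi)^\dn$ and $y'\in L(\varphi)^\up$. Apply Lemma \ref{lem:key}.

\smallskip\noindent
3. \emph{Structural rules.} By (A1), $x'\To y'$ is the conclusion of another instance of the same rule, in which the value of each meta-variable is replaced with one of its variants. The new premises are variants of the old ones, so they belong to $N$. Hence so does $x'\To y'$.

\smallskip
There remain the introduction rules. Let $\varphi$ be the principal formula. These rules also repeat no structure meta-variable in their conclusions. So if the variant leaves the principal occurrence of $\varphi$ unchanged, case 3 applies as it stands, with the formulas $\varphi_i$ in the premises left unchanged too. We may therefore assume that $\varphi$ is replaced with a structure other than itself.

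\smallskip\noindent
4. \emph{Rules $\vee_L$ and $f_L$.} By the definition of $L(\varphi)$, the sequent $x'\To y'$ is a variant of a premise. Hence it belongs to $N$.

\smallskip\noindent
5. \emph{Rule $\vee_R$.} The premise gives $x'\in R(\varphi_i)^\dn$, and $y'\in L(\varphi)^\up\subseteq L(\varphi_i)^\up$. Apply Lemma \ref{lem:key}.

\smallskip\noindent
6. \emph{Rule $f_R$.} Here $x'=\hat f(z'_1,\dots,z'_n)$, where $z'_i$ is a variant of $z_i$, and $y'\in L(\varphi)^\up$. Let $V_i$ be $L(\varphi_i)$ if $\eps_{f,i}=1$, and $R(\varphi_i)$ otherwise. We apply Lemma \ref{lem:key} in one coordinate after another, to show for $k=0,\dots,n$ that
\[
\hat f(z'_1,\dots,z'_k,w_{k+1},\dots,w_n)\N y'
\quad\text{for all } w_{k+1}\in V_{k+1},\dots,w_n\in V_n. \tag{$*_k$}
\]
Statement $(*_0)$ holds because $y'\in L(\varphi)^\up$, and $(*_n)$ is our goal. Assume $(*_{k-1})$, fix $w_j\in V_j$ for $j>k$, and put $u=\tilde f^\sharp_k(z'_1,\dots,z'_{k-1},y',w_{k+1},\dots,w_n)$. Since $N$ is closed under the display postulates, for every $w$ of the appropriate sort,
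\begin{equation}\label{eq:display}
\hat f(z'_1,\dots,z'_{k-1},w,w_{k+1},\dots,w_n)\N y'
\quad\text{iff}\quad w\mathrel{N^{\eps_{f,k}}}u.
\end{equation}
If $\eps_{f,k}=1$, then $(*_{k-1})$ gives $u\in L(\varphi_k)^\up$, and the premise $z_k\To\varphi_k$ gives $z'_k\in R(\varphi_k)^\dn$. If $\eps_{f,k}=\partial$, then $(*_{k-1})$ gives $u\in R(\varphi_k)^\dn$, and the premise $\varphi_k\To z_k$ gives $z'_k\in L(\varphi_k)^\up$. In both cases Lemma \ref{lem:key} yields $z'_k\mathrel{N^{\eps_{f,k}}}u$, and \eqref{eq:display} with $w=z'_k$ proves $(*_k)$.

\smallskip
The rules for $\wedge$ and $g$ are treated as in cases 4--6, after exchanging the two sides of sequents, $L$ with $R$, and $\up$ with $\dn$. This exchange takes the rules and the table rows for $\vee$ and $f$ to those for $\wedge$ and $g$, and leaves the statement of Lemma \ref{lem:key} unchanged.
\end{proof}

\begin{thm}\label{thm:cut}
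Let $\D$ be the calculus $\mathrm{D.LE}$ of any LE-signature, or any extension of it with analytic structural rules. For every sequent $x\To y$, if $\vdash_{\D}x\To y$, then $\vdash_{\cfD}x\To y$.
\end{thm}
\begin{proof}
Let $N$ be the set of sequents derivable in $\cfD$. By Proposition \ref{prop:main} and induction on derivations, every sequent derivable in $\D$ belongs to $N^\circ$. By \eqref{eq:sub}, it belongs to $N$.
\end{proof}

\begin{remark}
Repeated meta-variables in premises, as in contraction, need no special treatment: in case 3, the variant chosen in the conclusion is copied to every occurrence in the premises. Condition (A2) is not needed for Theorem \ref{thm:cut}, since a meta-variable absent from the conclusion can keep its value.
\end{remark}

\section{Finite model property}\label{sec:fmp}

The complex algebras of \cite{GJLPT} serve a second purpose, which is to supply finite countermodels \cite[Section 6]{GJLPT}. In this section we show that the Lindenbaum--Tarski algebra of $N^\circ$ can take their place. The choice of $N$ below is the one made there (cf.\ also \cite{GJ}).

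A \emph{model} of $\D$ is a lattice with operations interpreting $\F^*\cup\G^*$ in which the rules of $\D$ are sound, reading $\To$ as $\leq$ and each structural connective as the corresponding operation. The display postulates express residuation, so a finite model is a complete normal lattice expansion.

Let $\D^*$ be obtained from $\D$ by allowing all connectives of $\F^*\cup\G^*$ in formulas and adding their introduction rules. Proposition \ref{prop:main} holds for $\D^*$ with the same proof. Indeed, case 6 only needs an equivalence \eqref{eq:display} with $u$ independent of $w$. For a residual, this takes at most two display postulates: return to the original connective, and then display the required coordinate.

\begin{lemma}\label{lem:model}
If $N$ is closed under the rules of $\cfD^*$, then there are a model $\mathbb{A}$ of $\D$ and an assignment under which the true sequents are exactly those in $N^\circ$. If there are only finitely many sets $\{x\}^\up$, or only finitely many sets $\{y\}^\dn$, then $\mathbb{A}$ is finite.
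\end{lemma}
\begin{proof}
By Proposition \ref{prop:main}, $N^\circ$ is closed under the rules of $\D^*$. For formulas of $\D^*$, put $\varphi\leq\psi$ iff $\varphi\To\psi$ is in $N^\circ$. This relation is transitive by Cut, and reflexive by induction on formulas, using Id and the introduction rules. The rules for $\wedge$ and $\vee$ make its quotient $\mathbb{A}$ a lattice. By $f_R$ followed by $f_L$, and $g_L$ followed by $g_R$, each connective is monotone or antitone in each coordinate, and so induces an operation on $\mathbb{A}$.

Under the assignment $p\mapsto[p]$, a structure $z$ has the value $[\tau z]$, where $\tau z$ is the formula obtained by erasing all accents. By induction on structures, $f_R$ and $g_L$ derive $x\To\tau x$ and $\tau y\To y$. Hence $x\To y$ follows from $\tau x\To\tau y$ by Cut. Conversely, $\tau x\To\tau y$ follows from $x\To y$: display an innermost substructure which is not a formula, apply $f_L$ or $g_R$, undo the display steps, and repeat. Thus $x\To y$ is true iff it is in $N^\circ$. Every element of $\mathbb{A}$ is the value of a formula, so every assignment to the meta-variables of a rule comes from an instance of that rule. Therefore the rules are sound in $\mathbb{A}$.

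Finally, $\varphi\leq\psi$ iff $R(\psi)\subseteq L(\varphi)^\up$. So $[\varphi]$ is determined by $L(\varphi)^\up$, which is an intersection of sets $\{x\}^\up$. Dually, it is determined by $R(\varphi)^\dn$, which is an intersection of sets $\{y\}^\dn$.
\end{proof}

Fix $\E\in\{\D,\cfD\}$. For a sequent $s$, let $s^\leftarrow$ be the least set which contains $s$, and contains the premises of an instance of a rule of $\E$ whenever it contains its conclusion. Call $x$ and $x'$ \emph{equivalent} if, for every $y$, the sequents $x\To y$ and $x'\To y$ are derivable from each other in $\E$. Equivalence of succedent structures is defined dually.

\begin{thm}
Let $s$ be a sequent which is not derivable in $\D$. If the left sides, or the right sides, of the sequents in $s^\leftarrow$ fall into finitely many equivalence classes, then $s$ fails in a finite model of $\D$.
\end{thm}
\begin{proof}
Let $N$ consist of all sequents of $\D^*$ except those members of $s^\leftarrow$ which are not derivable in $\D$. If the conclusion of an instance of a rule of $\E$ is outside $N$, then all premises are in $s^\leftarrow$ and one of them is underivable, hence outside $N$. So $N$ is closed under $\E$. It is also closed under $\cfD^*$: by (A2) and the form of the introduction rules, an instance with conclusion in $s^\leftarrow$ is already an instance of a rule of $\cfD$.

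Suppose the hypothesis holds for left sides; the other case is dual. If $x$ is not the left side of a sequent in $s^\leftarrow$, then $\{x\}^\up$ contains every succedent structure. If $x$ and $x'$ are equivalent, then $\{x\}^\up=\{x'\}^\up$, since $N$ is closed under $\E$ and contains all sequents outside the language of $\D$. So there are finitely many sets $\{x\}^\up$, and Lemma \ref{lem:model} gives a finite model. It refutes $s$, because $s\notin N$ and $N^\circ\subseteq N$.
\end{proof}

\section{Conclusions and further directions}\label{sec:concl}

\paragraph{What remains of the earlier proofs.} The well-foundedness of formulas enters the proof of Theorem \ref{thm:cut} only through Definition \ref{def:variants}, where it does the work of both Belnap's induction on the cut formula and the induction in the truth lemma. Cases 5 and 6 of Proposition \ref{prop:main} correspond to Belnap's principal reductions. Case 3 replaces his two parametric stages, and also the transfer of analytic rules from frames to complex algebras in \cite[Sections 3 and 4]{GJLPT}.

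\paragraph{Other calculi.} Belnap's metatheorem also covers introduction rules of shapes other than those of $\mathrm{D.LE}$, and we have not treated these. It would be interesting to know whether variants can be defined for the inception calculi of \cite{DGP}, in which derivations occur nested within other derivations.

\end{document}
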